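\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\ce}{\mathfrak{e}}
\newcommand{\cf}{\mathfrak{f}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ci}{\mathfrak{i}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cq}{\mathfrak{q}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\cu}{\mathfrak{u}}
\newcommand{\cv}{\mathfrak{v}}
\newcommand{\cz}{\mathfrak{z}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\spn}{{\rm span}}
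\newcommand{\tr}{{\rm tr}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\fil}{\mathsf{fil}}
\newcommand{\Jor}{\mathsf{Jor}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\res}{\mathsf{res}}
\def\bee{\begin{equation}}
\def\eee{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parskip 4pt
\parindent 8pt

\begin{center}
{\Large\bf Classical $r$-matrices for the (anti-)de Sitter and\\[4pt] conformal Lie algebras in any dimension}

\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine all antisymmetric solutions of the classical Yang-Baxter equation for $so(n,2)$, for every $n$. Each solution is a sum of at most four blocks, every block being built from symmetries of the sum of its predecessors. A block is abelian or belongs to one of five explicit classes, and at most two blocks are non-abelian. Together with the known non-triangular case, this gives all Lie bialgebra structures on the de Sitter and anti-de Sitter algebras in four or more spacetime dimensions, and on the conformal algebras in three or more. It also gives all bosonic $r$-matrices for homogeneous Yang-Baxter deformations of $AdS_5\times S^5$, and completes the classification of the unimodular $r$-matrices of $so(4,2)$.
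\end{abstract}

\section{Introduction}

A deformation of the isometry algebra of a spacetime into a Hopf algebra is governed, to first order, by a Lie bialgebra structure. For a spacetime of constant non-zero curvature the isometry algebra is semisimple, and such a structure comes from a classical $r$-matrix. The list of all $r$-matrices of $so(n,1)$ and $so(n,2)$ is therefore the list of all ways in which spacetime symmetry can begin to be quantised in the presence of a cosmological constant. As $so(n,2)$ is the conformal algebra of $n$-dimensional Minkowski space, the same list controls deformations of conformal symmetry.

In three spacetime dimensions the situation is well understood. The $r$-matrices of $so(3,1)$ and $so(2,2)$ are classified in \cite{ZLor,BLT}, and those of the Poincar\'e algebra in \cite{Stachura}. Osei and Schroers \cite{OS} showed that the mixed solutions in the latter list are semiduals of double cross sum decompositions, so that finding them amounts to finding subalgebras of the isometry algebras of 3d gravity. Their work is our starting point: we too replace a quadratic equation by a question about subalgebras, but we do so in arbitrary dimension and for the curved isometry algebras themselves.

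The problem has two parts. The solutions of the modified Yang-Baxter equation with non-zero right hand side are covered by the theorem of Belavin and Drinfeld \cite{BD}, and Andruskiewitsch and Jancsa \cite[Theorem 1]{AJ} list the resulting Lie bialgebras for every real Lie algebra with simple complexification. That theory does not cover the triangular $r$-matrices, which solve the unmodified equation. Here, to our knowledge, no classification was available even for $so(4,1)$ or $so(3,2)$; see \cite{GH}, and \cite{BBH} for results under the assumption that some generators are primitive. For $so(4,2)$ the question has received much attention because triangular $r$-matrices define integrable deformations of the $AdS_5\times S^5$ string. Zakrzewski \cite{ZPoi} found the solutions lying in the Poincar\'e subalgebra, Borsato and Wulff \cite{BW} the non-abelian unimodular solutions of rank four, and Borsato and Driezen \cite{BDr} those of Jordanian type. Already the unimodular solutions of rank six were left open, see \cite{BW,ORSSY}.

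We solve the triangular problem for $so(n,2)$ for all $n$, with no assumption on the rank or the type of the solution. The answer is phrased in terms of chains, which are sums of solutions in which each term is built from symmetries of the sum of the earlier terms. As a way of {\em constructing} $r$-matrices and twists this idea is well established: it appears in the chains of \cite{KLO,LSK}, in Tolstoy's subordination \cite{Tolstoy} and in van Tongeren's almost abelian $r$-matrices \cite{vT}. Our main result, Theorem \ref{main}, is that seven types of chain, of length at most four, exhaust all solutions. The terms of the chain stay inside any algebraic subalgebra containing the solution. The theorem therefore applies equally to the de Sitter algebra and to the sum of $so(n,2)$ with a compact Lie algebra.

Sect.~2 collects the tools, which rest on the correspondence between solutions and symplectic subalgebras, and proves a decomposition theorem for semidirect sums. In Sect.~3 we introduce the building blocks in $so(n,2)$ and state the classification. Its proof occupies Sect.~4. In Sect.~5 we deduce explicit lists for the de Sitter algebras, for $so(3,2)$ and for unimodular solutions. We end in Sect.~6 with a table of the cases and some comments.

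\section{General results on chains and their carriers}

\subsection{Symplectic subalgebras}

Let $\cg$ be a real Lie algebra. By a {\em solution} we mean an element $r\in\Lambda^2\cg$ satisfying the classical Yang-Baxter equation
\bee
[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\eee
Any $r\in\Lambda^2\cg$ can be written as $\sum_i x_i\wedge y_i$ with linearly independent $x_i,y_i$. Their span $\cf$ is the {\em carrier} of $r$, and $\dim\cf$ is the {\em rank}. Let $\omega$ be the two-form on $\cf$ with $\omega(x_i,y_j)=\delta_{ij}$ and $\omega(x_i,x_j)=\omega(y_i,y_j)=0$. Then $r$ is a solution if and only if $\cf$ is a subalgebra and
\bee
\label{cocycle}
\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0\qquad\forall x,y,z\in\cf ,
\eee
see \cite{Drinfeld,BD}. The pair $(\cf,\omega)$ is then called a symplectic, or quasi-Frobenius, Lie algebra. We write $\cf'=[\cf,\cf]$, and $d\xi(x,y)=\xi([x,y])$ for $\xi\in\cf^*$. A subspace $W\subset \cf$ is {\em symplectic} if $\omega|_W$ is non-degenerate, and we then denote the corresponding bivector by $r_W$. Thus $r=r_W+r_{W^\perp}$.

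A {\em chain} is a sequence $(r_1,\ldots,r_k)$ of solutions such that, for each $i$, the carrier of $r_i$ annihilates $r_1+\cdots+r_{i-1}$ under the adjoint action. The Schouten bracket of $x\wedge y$ with a bivector annihilated by $x$ and $y$ vanishes, so {\em the sum of a chain is a solution}. A solution is {\em abelian} if its carrier is. Every bivector on an abelian subalgebra is a solution.

The following facts are standard in the theory of symplectic Lie algebras, for which we refer to \cite{BC}.

\begin{lemma}
\label{basic}
Let $(\cf,\omega)$ be a symplectic Lie algebra.
\begin{enumerate}
\item[(1)] If $\ci$ is a symplectic ideal, then $\ci^\perp\cong\cf/\ci$ is a subalgebra and $(r_\ci,r_{\ci^\perp})$ is a chain.
\item[(2)] $\cf$ has no non-zero semisimple direct summand. If it is reductive, it is abelian.
\item[(3)] Let $W$ be an ideal and $\xi\in W^*$, with $\omega(x,w)=\xi([x,w])$ for all $x\in\cf$, $w\in W$. Then $\cf\cdot\xi=W^*$, so that every $\cf$-invariant rational function on $W^*$ is constant. If $W$ is abelian and $\cf=\cq\ltimes W$, the stabiliser $\cs$ of $\xi$ in $\cq$ is symplectic.
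\end{enumerate}
\end{lemma}
{\bf Proof}\; (1) Taking $x,y\in\ci^\perp$ and $z\in\ci$ in \eqref{cocycle} shows that $\ci^\perp$ is a subalgebra. Taking $x\in\ci^\perp$ and $y,z\in\ci$ shows that it annihilates $\omega|_\ci$.

(2) A semisimple summand is orthogonal to the complementary ideal by \eqref{cocycle}. On the summand $\omega=d\eta$ by Whitehead's lemma. This form is degenerate, since either $\eta=0$ or the Killing dual of $\eta$ is a non-zero element of its radical.

(3) The map $x\mapsto\omega(x,\cdot)|_W=-x\cdot\xi$ is onto, so $\xi$ has an open orbit. In the last statement $W$ is isotropic and $W^\perp=\cs\oplus W$. \hfill$\Box$

\subsection{The algebraic hull}
\label{hull}

Suppose that $\cf\subset gl(V)$, and let $\bar\cf$ be the smallest algebraic Lie algebra containing $\cf$. We use the following results on algebraic groups \cite{Borel,Mostow}. First, $[\bar\cf,\bar\cf]=\cf'$. Second, $\bar\cf=\cl\ltimes\cu$, where $\cu$ is the Lie algebra of the unipotent radical and $\cl$ is algebraic and completely reducible on $V$. Third, in any such decomposition of an algebraic Lie algebra, every completely reducible subalgebra can be conjugated into the reductive factor by the unipotent radical. We write
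\bee
\cl=\ck\oplus\ca,\qquad \ck=\cl'\oplus\ct ,
\eee
where $\ct$ and $\ca$ are the Lie algebras of the compact and the split part of the central torus. We call $\cl'$ the Levi factor, and {\em weights} are always weights of $\ca$. A superscript denotes invariants. Since $\cf$ contains $[\bar\cf,\bar\cf]$, we have
\bee
\cf=\cq\oplus\cv,\qquad \cv=[\cl,\cu],\qquad \cl'\subset\cq=\cf\cap(\cl\oplus\cu^\cl).
\eee

As $\cf$ acts trivially on its cohomology, so does $\bar\cf$. By complete reducibility of the space of two-cocycles,
\bee
\label{split}
\omega=\omega_0+d\xi
\eee
with an $\cl$-invariant cocycle $\omega_0$. Conjugating $r$ by an element of $\exp\cu$ preserves $\cf$ and the class of $\omega$, so it changes only $\xi$. The form $\omega_0$ can pair two weight vectors only if their weights add up to zero, and
\bee
\label{zero}
\omega_0(\cl',\cf)=0,\qquad \omega_0(\cq,\cv)=0 .
\eee
Indeed, invariance under $x\in\cl'$ and \eqref{cocycle} give $\omega_0(x,\cf')=0$, whence $\omega_0([x,y],z)=-\omega_0(y,[x,z])=0$ for $x,y\in\cl'$. The second equation follows because $\cq=\cl'\oplus\cq^\cl$ and $\cv$ has no trivial summand.

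\begin{lemma}
\label{trans}
Suppose that $\cl'$ is compact and $\dim\ca=1$. Let $Z\in\cf$ satisfy $[x,Z]=\chi(x)Z$, $\omega(x,Z)=\chi(x)$ and $\omega_0(x,Z)=0$ for all $x\in\cf$, with $\chi\neq0$. Let $\zeta\in\cf^*$ be $\ck$-invariant with $\zeta(Z)=1$. Then $\omega$ is conjugate under $\exp\cu$ to $\omega_0+d\zeta$, and $\cl'=0$.
\end{lemma}
{\bf Proof}\; The affine space $\mathcal A=\{\omega_0+d\eta:\eta(Z)=1\}$ consists of the cocycles $\sigma$ cohomologous to $\omega$ with $\sigma(\cdot,Z)=\chi$. It is preserved by the group $K\exp\cu$, where $K=\exp\ck$ is compact. The Lie algebra of this group contains $\cf\cap\ker\chi=Z^\perp$. For $x\in Z^\perp$ we have $x\cdot\omega=-d(\omega(x,\cdot))$, and $\omega(x,\cdot)$ runs through all functionals vanishing on $Z$. Hence the orbit of $\omega$ is open in $\mathcal A$. It is also closed, because $K$ is compact and orbits of connected unipotent linear groups are closed \cite[Sect.~3.1]{CG}. So the action is transitive, and the first claim follows since $K$ fixes $\omega_0+d\zeta$. By \eqref{zero}, $\cl'$ lies in the radical of that form. \hfill$\Box$

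\subsection{Semidirect sums and Jordanian solutions}

For $\KK=\RR,\CC$ or $\HH$, let $\mathrm{aff}(\KK)$ be the real Lie algebra with generators $L_x,T_x$, linear in $x\in\KK$, and brackets
\bee
[L_x,L_y]=L_{xy-yx},\qquad [L_x,T_y]=T_{xy},\qquad [T_x,T_y]=0 .
\eee
We set $H=L_1$ and call $T_\KK$ the translation part. The functional $\xi(L_x+T_y)={\rm Re}\,y$ gives a symplectic form $d\xi$, whose solution is
\bee
\label{jord}
j_\KK=H\wedge T_1-\sum_e L_e\wedge T_e ,
\eee
with $e$ running over the standard imaginary units of $\KK$. We call it {\em Jordanian}.

\begin{theorem}
\label{semi}
Let $\cl=\ck\oplus\ca$ be as above, with $\cl'$ compact and $\dim\ca\leq2$. Let $\cv=\cv_1\oplus\cdots\oplus\cv_t$ be a sum of non-trivial irreducible submodules of $gl(V)$, regarded as an abelian Lie algebra, and let $\ce=(\cl\oplus\cz)\ltimes\cv$ with $\cz$ central. Let $r$ be a solution with carrier $\cf=\cq\ltimes\cv$, where $\cl'\subset\cq\subset\cl\oplus\cz$, and with form $\omega=\omega_0+d\xi$, where $\omega_0(\cl'\oplus\cv,\cf)=0$.

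Then $t\leq\dim\ca$. After renumbering the $\cv_i$ and conjugating by $\exp\cv$, $r$ is the sum of a chain $(j_1,\ldots,j_t,a)$ in $\ce$, where $a$ is abelian and $j_i$ is Jordanian, with translation part $\cv_i$, with $H\in\ca$ and with $L_e\in\ck$. If some $\cv_i$ is a line, it can be put first, and it then commutes with the carriers of the later terms.
\end{theorem}
{\bf Proof}\; The stabiliser $\cs$ of $\xi|_\cv$ in $\cq$ is symplectic by Lemma \ref{basic}(3). It is reductive, as $\cl'$ is compact, and hence abelian. Therefore $\cs\cap\cl'$ lies in the radical of $\omega|_\cs$, and
\bee
\label{free}
\cs\cap\cl'=0 .
\eee
It follows that $v\mapsto\xi([v,\cdot])$ maps $\cv$ onto $(\cl')^*$, so after conjugating by $\exp\cv$ we have $\xi(\cl')=0$. Without changing $d\xi$ on $\cf$, we now regard $\xi$ as a functional on $\ce$ vanishing on $\cl\oplus\cz$.

On $\cv_i$ the algebra $\ck$ preserves a Euclidean norm and $\ca$ acts by a scalar $\lambda_i$. Since $\cl\cdot\xi=\cv^*$, the components $\xi_i=\xi|_{\cv_i}$ are non-zero and their norms can be varied independently. So the $\lambda_i$ are linearly independent, $t\leq\dim\ca$, and $\ck\cdot\xi$ is the tangent space of the product of the spheres through the $\xi_i$. Choose $H_i\in\ca$ with $\lambda_j(H_i)=\delta_{ij}$. Using \eqref{free}, choose a complement $\ck^\circ\supset\cl'$ in $\ck$ to the stabiliser of $\xi$. Then
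\[
\cf^\circ=(\ck^\circ\oplus\spn(H_i))\ltimes\cv
\]
is an ideal of $\ce$ on which $d\xi$ is non-degenerate. Let $r^\circ$ be its solution.

Let $\ck_i\subset\ck^\circ$ be the stabiliser of the $\xi_j$ with $j\neq i$. It maps isomorphically onto the tangent space of the sphere at $\xi_i$. An open orbit of a group of isometries is closed, so the connected group generated by $\ck_i$ in $SO(\cv_i)$ covers this sphere if $\dim \cv_i\geq 2$. The only simply connected sphere which is a Lie group is $S^3$. Thus $\cv_i$ is $\RR$, $\CC$ or $\HH$, with $\ck_i$ acting by left multiplication by imaginary elements, and we can normalise the identification so that $\xi_i={\rm Re}$. Hence $\cf^\circ$ is the orthogonal sum of the subalgebras $\cf_i=(\ck_i\oplus\RR H_i)\ltimes\cv_i$, and $r^\circ=\sum j_i$ with Jordanian $j_i$.

Let $t=2$. If $\ck_1$ acts trivially on $\cv_2$, then $\cf_1$ is an ideal and $(j_1,j_2)$ is a chain. This holds if $\dim\cv_1=1$ or $\dim\cv_2\leq2$. Up to renumbering, only the case $\dim\cv_1=\dim\cv_2=4$ remains. There $\ck^\circ=\ck_1+\ck_2$ is compact, perfect and six-dimensional, so it is $so(4)$. If it acted faithfully on both summands, both would be the vector representation, and their inner product would be a non-constant invariant on the product of the spheres. So it has a three-dimensional kernel on one summand, say $\cv_2$, and this kernel is $\ck_1$.

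It remains to compare $r$ with $r^\circ$. Note that $\ce'=\cl'\oplus\cv$ lies in both carriers, and put $\cc=\{y\in\ce: d\xi(\ce',y)=0\}$. For $x\in\ce'$ the functional $d\xi(x,\cdot)$ restricts to $\omega(x,\cdot)$ on $\cf$. Its contractions with $r$ and with $r^\circ$ therefore agree, so that $a=r-r^\circ$ lies in $\Lambda^2\cc$. By \eqref{cocycle}, $\cc$ annihilates $d\xi$ and hence $r^\circ$. Again by \eqref{cocycle}, $[\cc,\cc]$ lies in the radical of $d\xi|_{\cf^\circ}$, so $\cc$ is abelian. Finally, if $\cv_1$ is a line, then $\xi([y,\cv_1])=0$ implies $[y,\cv_1]=0$, which gives the last claim. \hfill$\Box$

\section{The Lie algebra $so(n,2)$ and its elementary $r$-matrices}

\subsection{Light-cone generators}

Let $n\geq2$ and let $U=\RR^{n-2}$, with Euclidean product $\langle\;,\;\rangle$. The stabiliser in $so(n,2)$ of a totally null plane is
\bee
\cp=(gl(2,\RR)\oplus so(U))\ltimes\ch,\qquad \ch=(\RR^2\otimes U)\oplus\RR Z .
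\eee
We write $N_u=(1,0)\otimes u$ and $P_u=(0,1)\otimes u$, and $N_S,P_S$ for the images of a subspace $S\subset U$. The Heisenberg algebra $\ch$ has brackets $[x,y]=\Omega(x,y)Z$, where
\bee
[N_u,P_v]=\langle u,v\rangle Z,\qquad [N_u,N_v]=[P_u,P_v]=0 .
\eee
The algebra $gl(2,\RR)\oplus so(U)$ acts naturally on $\RR^2\otimes U$, and $[x,Z]=\chi(x)Z$, where $\chi$ is the trace of the $gl(2,\RR)$-component of $x\in\cp$. We denote by $\zeta\in\cp^*$ the coefficient of $Z$.

Let $A\in gl(2,\RR)$ be the nilpotent element with $[A,N_u]=P_u$ and $[A,P_u]=0$. Put $\cn=\RR A\oplus\ch$, and let $\cd\subset gl(2,\RR)$ be the diagonal subalgebra. The eigenvalues of $\diag(\nu,p)\in\cd$ on $\cn$ are
\bee
\label{weights}
A:\ p-\nu,\qquad N_u:\ \nu,\qquad P_u:\ p,\qquad Z:\ \chi=\nu+p .
\eee
We will often use the identity
\bee
\label{pos}
\Omega(e,Ae)=|u|^2\qquad\text{for}\quad e=N_u+P_v .
\eee
It shows that an $A$-stable, $\Omega$-isotropic subspace of $\RR^2\otimes U$ lies in $P_U$.

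In the conformal interpretation, $\MM=\RR A\oplus P_U\oplus\RR Z$ is the algebra of translations of Minkowski space, with $A$ and $Z$ null and $\langle A,Z\rangle=1$. The dilation is $D=\diag(0,1)$, the element $\diag(1,0)$ is a boost and the $N_u$ are null rotations. The stabiliser of a null line in $\RR^{n,2}$ is $(\RR D\oplus so(\MM))\ltimes\MM$.

\subsection{The building blocks}

Abelian solutions are denoted by $\ab$. We need five further classes. In the formulae, $e_i$ is an orthonormal basis of a subspace $S\subset U$, and $N_i=N_{e_i}$, $P_i=P_{e_i}$.

\noindent{\bf Jordanian blocks} ($\Jor$). These are the solutions \eqref{jord} for embeddings of $\mathrm{aff}(\KK)$ with $H\in\cd$ and $T_\KK\subset\cn$, and with the $L_e$ in a compact subalgebra. The space $T_\KK$ is abelian and $H$ acts on it as the identity. By \eqref{weights}, the possibilities for the pair $(H,T_\KK)$ up to conjugation are the following.
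\[
\begin{array}{c|ccccc}
H&\diag(s,1-s)&\diag(s,1)&D&\diag(1,1)&\diag(1,2)\\ \hline
T_\KK&\RR Z&\text{in }P_U&\text{definite in }\MM&\text{isotropic in }\RR^2\otimes U&\RR(A+N_u)
\end{array}
\]

\noindent{\bf Extended Jordanian blocks} ($\ext$). Let $H=\diag(s,1-s)$. Let $E\subset\RR^2\otimes U$ be an $H$-stable subspace on which $\Omega$ is non-degenerate, and let $\pi_E\in\Lambda^2E$ be the bivector of $\Omega|_E$. Then
\bee
\label{extb}
r_\ext=H\wedge Z+\pi_E .
\eee

\noindent{\bf Null-plane blocks} ($\kappa$). Let $\ct\subset so(U)$ be abelian and let $S$ be $\ct$-stable. Let $F:S\rightarrow\ct\oplus N_{S^\perp}$ be a $\ct$-equivariant linear map, and let $b\in\Lambda^2(P_S\oplus\RR Z)$ be $\ct$-invariant. Then
\bee
\label{kapb}
r_\kappa=D\wedge Z+\sum_i\big(N_i+F(e_i)\big)\wedge P_i+b .
\eee

\noindent{\bf Resonant blocks} ($\res$). For $0\neq v\in S^\perp$ we put
\bee
\label{resb}
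r_\res=H\wedge Z+\sum_iN_i\wedge P_i+(A+N_w)\wedge P_v ,
\eee
where
\bee
\label{rescases}
\text{either}\quad H=\diag(\tfrac13,\tfrac23),\ \ w\in S^\perp,\ \ \langle w,v\rangle=1,\qquad\text{or}\quad H=\diag(\tfrac23,\tfrac13),\ \ w\in S .
\eee

\noindent{\bf Filiform blocks} ($\fil$). Let $u,v,v',w\in U$ with $u\neq0$ and $w\perp u$, and let $k,k'\in so(U)$ commute and annihilate these four vectors. For real $c,c'$ and $\lambda\neq0$ we put
\bee
\label{filb}
\begin{gathered}
r_\fil=X\wedge Z+Y\wedge(P_u+cZ),\\
X=k+\lambda N_u+P_v,\qquad Y=k'+A+N_w+P_{v'}+c'Z .
\end{gathered}
\eee

Several of these are familiar. The real and complex Jordanian solutions occur for the Lorentz algebra \cite{ZLor}, the extended ones are those of \cite{KLM}, and filiform solutions in four dimensions are contained in \cite{ZPoi,BW}. The first resonant family with $S=0$ appears in \cite{BDr}. For $S=U$ and $F=b=0$, the block $r_\kappa$ is conjugate to the null-plane deformation of the Poincar\'e algebra \cite{BHDS}, and its four-dimensional variants are in \cite{ZPoi}. For $S=U$ the generators $N_i+F(e_i)$ span a subalgebra complementary to $so(U)$ in the Euclidean algebra $so(U)\ltimes N_U$, so that $F$ plays the role of the factorisation map of \cite{OS}.

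\begin{lemma}
\label{blocks}
All the blocks are solutions.
\end{lemma}
{\bf Proof}\; In each case we exhibit a subalgebra and a cocycle. For \eqref{jord} this was done above, and for \eqref{extb} we take $d\zeta$ on $\RR H\oplus E\oplus\RR Z$.

In $\RR D\oplus\ct\oplus N_U$, the $\ct$-invariants form an abelian subalgebra, which acts on the abelian ideal $[\ct,N_U]$ through $\ct$. Hence {\em every $\ct$-stable subspace of $\RR D\oplus\ct\oplus N_U$ is a subalgebra, and every $\ct$-invariant two-form on it is a cocycle.} This applies to $\cm=\spn(D,N_i+F(e_i))$, which normalises $W=P_S\oplus\RR Z$. On $\cm\ltimes W$ the form $d\zeta$ puts the isotropic subspaces $\cm$ and $W$ in duality. The form of \eqref{kapb} is $d\zeta+\beta$, where $\beta\in\Lambda^2\cm^*$ corresponds to $b$, up to sign, under this duality. It is therefore a cocycle.

The carrier of \eqref{resb} is the subalgebra $\spn(H,A+N_w,P_v,Z)\oplus N_S\oplus P_S$. In the first case of \eqref{rescases} the form is $d\zeta$. In the second it is $d\zeta+A^*\wedge\theta$. Here $A^*$ is the coefficient of $A$, and $\theta$ depends only on the $P$-component, with $\theta(P_v)=1$ and $\theta(P_i)=-\langle w,e_i\rangle$. Now $dA^*=-\frac13\chi\wedge A^*$, and $d\theta=\frac13\chi\wedge\theta$ modulo multiples of $A^*$, so $A^*\wedge\theta$ is closed.

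The carrier of \eqref{filb} has the basis $X,Y,P=P_u+cZ,Z$. The only non-zero brackets are $[X,Y]\in\spn(P,Z)$ and $[X,P]\in\RR Z$. In the dual basis, $X^*\wedge Z^*$ and $Y^*\wedge P^*$ are therefore closed. \hfill$\Box$

\subsection{The classification}

\begin{theorem}
\label{main}
Let $n\geq2$. An element $r\in\Lambda^2so(n,2)$ solves the classical Yang-Baxter equation if and only if it is conjugate under $O(n,2)$ to the sum of a chain of one of the types
\[
\begin{array}{llll}
{\rm I}\ \ (\ab,\ab,\ab,\ab),\quad&{\rm II}\ \ (\ab,\fil,\ab),\quad&{\rm III}\ \ (\ab,\ab,\Jor,\ab),\quad&{\rm IV}\ \ (\Jor,\Jor,\ab),\\[4pt]
{\rm V}\ \ (\ext,\Jor,\ab),&{\rm VI}\ \ (\ab,\kappa,\ab),&{\rm VII}\ \ (\res,\ab).
\end{array}
\]
Each term is a real multiple, possibly zero, of a block of the indicated class.

The chain can be chosen so that the carriers of all its terms lie in the algebraic hull of the carrier of its sum, and so that, when two non-abelian blocks occur, their vectors $T_1$ (type IV) or $Z$ and $T_1$ (type V) are linearly independent. The Levi factor of the carrier of $r$ is $0$, $su(2)$ or $su(2)\oplus su(2)$.
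\end{theorem}

Sums of chains are solutions, so Lemma \ref{blocks} gives one implication. The next section proves the rest.

\section{Solving the Yang-Baxter equation}

Throughout this section $r$ is a solution with carrier $\cf\subset so(n,2)$, and we use the notation of Sect.~\ref{hull}. If $\cu=0$, then $\cf$ is reductive and $r$ is abelian, so we assume $\cu\neq0$. We will repeatedly concatenate chains as follows. If $(r_1,r_2)$ is a chain, then the hull of the carrier of $r_2$ annihilates $r_1$. We may therefore replace $r_2$ by any chain with sum $r_2$ which lies in that hull.

\subsection{The position of the carrier}

\begin{lemma}
\label{position}
After conjugation, one of the following holds:
\begin{enumerate}
\item[(a)] $\cu\subset\MM$, $\cl\subset\RR D\oplus so(\MM)$, $\ca\subset\RR D$, and $\cl$ preserves no null line in $\MM$;
\item[(b)] $\cu\subset\ch$, $\cl\subset gl(2,\RR)\oplus so(U)$ and $\ca\subset\cd$;
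\item[(c)] $\cu\subset\cn$, $\cu\not\subset\ch$ and $\cl\subset\cd\oplus so(U)$.
\end{enumerate}
If $\cf\subset\cp$, then (b) or (c) is reached by a conjugation preserving $\RR Z$. If moreover $\cu$ is not abelian, then $Z\in[\cu,\cu]\subset\cf$.
\end{lemma}
{\bf Proof}\; If $\cf$ preserved no totally null subspace of $\RR^{n,2}$ other than zero, all invariant subspaces would be non-degenerate. The action would be completely reducible, and $\cu=0$.

Suppose that $\cf$ preserves a null line but no totally null plane. Then $\bar\cf\subset(\RR D\oplus so(\MM))\ltimes\MM$ preserves no null line in $\MM$. So it acts completely reducibly on $\MM$, and $\cu\subset\MM$. We conjugate $\cl$ into $\RR D\oplus so(\MM)$. A non-zero split element of $so(\MM)$ has null eigenlines, so $\ca\subset\RR D$ and (a) holds.

Otherwise we may assume $\bar\cf\subset\cp$. The image of $\cu$ in $gl(2,\RR)\oplus so(U)$ is an ideal in the image of $\bar\cf$ and consists of nilpotent elements, so it is zero or conjugate to $\RR A$. Conjugating $\cl$ gives (b) or (c).

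Suppose that $Z\notin[\cu,\cu]$. Then the image $E$ of $\cu\cap\ch$ in $\RR^2\otimes U$ is isotropic. In case (b), $\cu$ is therefore abelian. In case (c), $E$ is $A$-stable, so $E\subset P_U$ by \eqref{pos}. Then $[\cu,\cu]\subset\RR Z$, and again $\cu$ is abelian. \hfill$\Box$

In cases (b) and (c) we keep the notation $E$, and we regard $\nu$ and $p$ as functionals on $\ca$. If $\nu\neq p$, then $\cl\subset\cd\oplus so(U)$ in both cases, and so $\ck\subset so(U)$.

\subsection{The standard case: abelian unipotent radical}
\label{standard}

Let $\cu$ be abelian. Then $\cf=\cq\ltimes\cv$, and $\omega|_\cv=\omega_0|_\cv$ is $\cl$-invariant. Let $\cv_0$ be its radical and $\cv_+$ an $\cl$-stable complement. The bivector $\pi=r_{\cv_+}$ is an abelian solution annihilated by $\bar\cf$. Conjugation by $\exp v$ with $v\in\cv_+$ changes $\xi|_{\cv_+}$ by $\pm\omega_0(v,\cdot)$, so we may assume $\xi(\cv_+)=0$. By \eqref{zero},
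\bee
\cv_+^\perp=\cq\ltimes\cv_0\qquad\text{and}\qquad\omega_0(\cl'\oplus\cv_0,\cf)=0 .
\eee

We claim that $\cl'$ is compact. Suppose that it has a non-compact simple ideal $\cl_1$. By Lemma \ref{basic}(2), $\cl_1$ acts non-trivially on $\cv_0$. In case (c) there is no such ideal. In case (b) we have $\cl_1=sl(2,\RR)$, so the isotropic space $E$ has the form $\RR^2\otimes S$ and must vanish; then $\cl_1$ acts trivially on $\cu$, a contradiction.

In case (a), $\MM$ is an orthogonal sum of irreducible $\cl$-modules, and $\cl_1$ acts non-trivially only on the Lorentzian summand $\MM_1$. An irreducible subalgebra of a Lorentz algebra is the whole algebra \cite{DO}, so $\cl_1=so(\MM_1)$, $\dim\MM_1\geq3$ and $\MM_1\subset\cv_0$. The ratio of the quadratic forms on two summands is invariant, so $\cv_0=\MM_1$ by Lemma \ref{basic}(3). By the same lemma $\xi|_{\MM_1}$ is not null. Its stabiliser $\cs$ in $\cq$ is thus the direct sum of $so(\ker\xi|_{\MM_1})\neq0$ and a Lie algebra of compact type. So $\cs$ is reductive and meets $\cl'$. But the proof of \eqref{free} used only that $\cs$ is reductive. This contradiction proves the claim.

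Theorem \ref{semi} now applies to $\cq\ltimes\cv_0$, with $\cz=\cu^\cl$. It shows that $r$ is the sum of a chain
\bee
\label{stdchain}
(\pi,j_1,\ldots,j_t,a),\qquad t\leq\dim\ca .
\eee
If $t=2$, then $\ca=\cd$. All eigenvalues of $\diag(1,2)$ on $\cn$ are positive, so $\omega_0|_\cv=0$ and $\pi=0$. Hence \eqref{stdchain} is of type III or IV.

\subsection{The non-standard case}

From now on $\cu$ is not abelian. We are in case (b) or (c), $Z\in\cf'$, and $\cu\cap\ch=E\oplus\RR Z$. The discussion is organised by the non-zero functional
\bee
\alpha=\omega(\cdot,Z)=\alpha_0+\xi(Z)\chi,\qquad \alpha_0=\omega_0(\cdot,Z).
\eee

\subsubsection{The case $\chi=0$}
\label{central}

Here $Z$ is central in $\bar\cf$, and $\alpha=\alpha_0$ is $\cl$-invariant and vanishes on $\cf'$. Choose $x\in\cf^\cl$ with $\alpha(x)\neq0$, and write $x=s+cA+h$ with $s\in\cl$ and $h\in\ch^\cl$. The space $E_+=[\cl,E]$ commutes with $\ch^\cl$, because $\Omega$ is $\cl$-invariant. For $y,y'\in E_+$ the cocycle identity and the invariance of $\omega_0$ give
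\bee
\alpha(x)\,\Omega(y,y')=\omega_0(cAy,y')+\omega_0(y,cAy') .
\eee
If $c=0$, then $E_+$ is isotropic. If $c\neq0$, then $E_+$ is $A$-stable, and $y'=Ay$ gives $\Omega(y,Ay)=0$. So $E_+\subset P_U$ by \eqref{pos}, and again $E_+$ is isotropic.

Suppose that $\cl$ contains a non-zero split element. It lies in $sl(2,\RR)$ and is invertible on $\RR^2$, so $E=E_+$ is isotropic. In case (b) this makes $\cu$ abelian. In case (c) we have $E\subset P_U$, and $A\in\cu$ because its weight $-2\nu$ does not occur in $\ch$; so $\cu\subset\MM$ is abelian too.

Hence $\ca=0$, $\cl'$ is compact and $\cv=E_+$. In case (c), $\cv$ is $A$-stable and so lies in $P_U$. In both cases $\cv$ is thus central in $\cu=\cu^\cl\oplus\cv$. Lemma \ref{basic}(3) applies to the radical of $\omega|_\cv$, on which $\cf$ preserves a norm, so this radical vanishes. Therefore $\cv$ is a symplectic abelian ideal. Its complement is isomorphic to $\cq=\cl'\oplus\cq^\cl$, so $\cl'=0$ and the complement is nilpotent. We obtain type I or II from the following lemma.

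\begin{lemma}
\label{nil}
A solution with nilpotent carrier $\cf\subset so(n,2)$ is conjugate to the sum of a chain of type $(\ab,\ab,\ab)$ or $(\fil,\ab)$ inside its carrier, and $\dim\cf'\leq2$.
\end{lemma}
{\bf Proof}\; If $\cf'$ is a line, it is central, and any symplectic plane containing it is an abelian ideal with abelian quotient. So $\dim\cf'\leq1$ gives a chain $(\ab,\ab)$.

Let $\dim\cf'\geq2$. The hull is nilpotent, so $\cl$ is central and $\cf'=[\cu,\cu]$. We are therefore in case (c), with $Z\in\cf'$ and $\cl\subset so(U)$. Let $\cf_1\subset\cf$ be the hyperplane of elements without $A$-component, and let $N_S$ be the space of their $N$-components. Then $[y,y']=\Omega(y,y')Z$ on $\cf_1$, and $\cf'=P_S\oplus\RR Z$, so $S\neq0$. Take $x\in\cf$ with $A$-component $A$ and $N$-component $N_w$, and $y\in\cf_1$ with $N$-component $N_u\neq0$. Since $[x,y]\in P_u+\RR Z$ and $\alpha(\cf')=0$, the identity \eqref{cocycle} for $x,y,P_u$ reads
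\bee
\label{nilid}
|u|^2\alpha(x)=\langle w,u\rangle\,\alpha(y).
\eee
Hence $\alpha|_{\cf_1}\neq0$, for otherwise $\alpha=0$. On $\cf_1$ the identity \eqref{cocycle} says $\alpha\wedge\Omega=0$, so $\Omega|_{\cf_1}$ has rank at most two. Its rank is at least $2\dim S$, because $P_S\subset\cf_1$ is isotropic and meets the radical trivially. Thus $\cf'=\spn(P_u,Z)$, an isotropic plane for $\omega$.

A complement of $\cf'$ in $(\cf')^\perp$ is symplectic. Its orthogonal space $\ci\supset\cf'$ is a four-dimensional symplectic ideal with abelian quotient. It remains to treat $r_\ci$, and by the first paragraph we may assume $\ci'=\cf'$. Then $\ci=\spn(X,Y,P_u,Z)$, where $X\in\cf_1$ has $N$-component $\lambda N_u\neq0$ and $Y$ has $A$-component $A$. Subtracting a multiple of $X$ from $Y$, we make the $N$-component of $Y$ orthogonal to $u$. Then $\alpha(Y)=0$ by \eqref{nilid}. We rescale $X$ and $u$ so that $\alpha(X)=\omega(Y,P_u)=1$. Finally we choose $c$ with $\omega(X,P_u+cZ)=0$, and add a multiple of $Z$ to $Y$ to achieve $\omega(X,Y)=0$. As $\cl$ is central, $r_\ci$ has the form \eqref{filb}. \hfill$\Box$

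\subsubsection{The case $\chi\neq0$, $\alpha_0\neq0$}
\label{opposite}

By invariance of $\omega_0$ there is $X\in\cv$ with $\alpha(X)=1$ and $[s,X]=-\chi(s)X$ for all $s\in\cl$. By \eqref{weights}, $-\chi$ is one of $p$, $p-\nu$ and $\nu$. In particular $\dim\ca=1$ and $\nu\neq p$. We claim that $[\cu,X]\subset\RR Z$. This is clear in case (b). In case (c) we examine the three possibilities; in each of them the weight of $A$ does not occur in $\ch$, and $A\in\cf$.

\noindent(i) If $-\chi=p$, the weights of $A,N,P,Z$ are proportional to $3,-2,1,-1$. So $X\in P_U$ and the claim holds.

\noindent(ii) If $-\chi=p-\nu$, they are proportional to $-1,1,0,1$, and $X\in\RR A$. As $\cu$ is not abelian, $\cf$ contains some $N_u\neq0$, and with it $P_u$. Then \eqref{cocycle} for $A,N_u,P_u$ gives $\alpha(A)=0$, a contradiction.

\noindent(iii) If $-\chi=\nu$, they are proportional to $-3,1,-2,-1$, and $X=N_u$. If $N_v\in\cf$ with $v\perp u$, then \eqref{cocycle} for $X,N_v,P_v$ gives $v=0$. So $\cf=\cq\oplus\RR X\oplus(\cf\cap\MM)$, with $\cq\subset\cl$ and $\ck u=0$. The subspace $(\cq\cap\ck)\oplus(\cf\cap\MM)$ has codimension two in $\cf$. It commutes with the three-dimensional space $\spn(A,P_u,Z)$, and is $\omega_0$-orthogonal to it by weights. The two spaces are thus $\omega$-orthogonal, which contradicts non-degeneracy.

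So $\spn(X,Z)$ is a symplectic abelian ideal. Its complement is a subalgebra of $\cp$ not containing $Z$, so by Lemma \ref{position} it falls under Sect.~\ref{standard}. Split tori in $\bar\cf$ have dimension at most one, so $t\leq1$ in \eqref{stdchain}. The resulting chain $(X\wedge Z,\pi,j,a)$ is of type III.

In the remaining cases $\chi\neq0$ and $\alpha_0=0$. We rescale $r$ so that $\xi(Z)=1$, that is,
\bee
\label{norm}
\omega(\cdot,Z)=\chi,\qquad\omega_0(\cdot,Z)=0 .
\eee

\subsubsection{A vanishing weight}
\label{vanishing}

Suppose that $\nu=0$ or $p=0$. Then $\dim\ca=1$ and $\ck\subset so(U)$.

We first exclude $p=0$ in case (c). The weight decomposition would be $\cf=\RR A\oplus\cf_0\oplus(N_S\oplus\RR Z)$, with weights $-\nu,0,\nu$, and $W=\RR A\oplus P_S\oplus\RR Z$ would be an ideal. Define $w\in S$ by $\omega_0(A,N_u)=\langle w,u\rangle$, and let $\eta\in\cf^*$ be the product of the $P$-component with $w$. The cocycle $\omega_1=\omega_0-d\eta$ has weight zero, and $A$ and $Z$ lie in its radical. For $x\in\cf_0$ and $u\in S$,
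\[
\omega_1(P_u,x)=\omega_1([A,N_u],x)=-\omega_1([N_u,x],A)-\omega_1([x,A],N_u)=0 .
\]
So $\omega_1(W,\cf)=0$, and Lemma \ref{basic}(3) applies to $W$. This is impossible, since for $p=0$ the algebra $\cf$ preserves the Minkowski product on $W$.

In case (b) an element of $SL(2,\RR)$ exchanges $\nu$ and $p$. We may therefore assume that $\nu=0$ and $\ca=\RR D$. By Lemma \ref{trans} we may also assume that $\omega=\omega_0+d\zeta$, and then $\ck=\ct$ preserves $\omega$. The weight decomposition is
\[
\cf=\cf_0\ltimes W,\qquad \cf_0\subset\RR D\oplus\ct\oplus N_U,\qquad W=\cf\cap\MM=\cu\cap\MM ,
\]
and $\omega_0(W,\cf)=0$. If $W$ contained a vector with non-zero $A$-component, it would be Lorentzian, and $\eta\mapsto\langle\eta,\eta\rangle/\eta(Z)^2$ would be a non-constant invariant on $W^*$. So $W=P_S\oplus\RR Z$ by Lemma \ref{basic}(3).

The surjection $\cf_0\rightarrow W^*$ defined by $\omega$ is $\ct$-equivariant, and is given by
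\[
\omega(\lambda D+k+N_u,\;P_v+cZ)=\langle u,v\rangle+\lambda c .
\]
Its kernel $\cs\subset\ct\oplus N_{S^\perp}$ is symplectic, and is the orthogonal sum of $\cs^\ct$ and $[\ct,\cs]\subset N_{S^\perp}$. Let $\cm$ be the orthogonal complement of $\cs$ in $\cf_0$. The inverse of the equivariant isomorphism $\cm\rightarrow W^*$ provides elements $D+y$ and $N_u+F(u)$, $u\in S$, which span $\cm$. Here $y\in\ct\oplus N_{S^\perp}$ is invariant and $F:S\rightarrow\ct\oplus N_{S^\perp}$ is equivariant. As $W$ is Lagrangian in $\cm\oplus W$, we get $r_{\cm\oplus W}=r_\kappa+y\wedge Z$, with $r_\kappa$ as in \eqref{kapb}. Thus
\bee
r=\pi+r_\kappa+a,\qquad \pi=r_{[\ct,\cs]},\qquad a=r_{\cs^\ct}+y\wedge Z .
\eee
The abelian solution $\pi$ is annihilated by $\bar\cf$, since it is $\ct$-invariant and its carrier commutes with $D$ and $\cu$. The carrier of $a$ lies in the abelian algebra $(\ct\oplus N_{S^\perp})^\ct\oplus\RR Z$, which annihilates $\pi$ and $r_\kappa$. This is a chain of type VI.

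\subsubsection{Non-vanishing weights}
\label{generic}

Finally, let \eqref{norm} hold with $\nu\neq0$ and $p\neq0$. Then $E\oplus\RR Z\subset\cv$. No two weights of $E$ add up to zero, so $\omega$ restricts to $\Omega$ on $E\oplus\RR Z$.

The Levi factor is compact. Otherwise $sl(2,\RR)\subset\cq\subset\cl$, and $E=\RR^2\otimes S$ is non-degenerate. For a central element $H\in\cq$ with $\chi(H)=1$, the ideal $\RR H\oplus E\oplus\RR Z$ is then symplectic. Its quotient is reductive and not abelian, contrary to Lemma \ref{basic}.

\noindent(I) {\em Suppose that $\dim\ca=1$.} By Lemma \ref{trans} we may assume $\omega=\omega_0+d\zeta$, and $\ck=\ct$. Since $\cu^\cl\subset\RR A$, the algebra $\cl\oplus\cu^\cl$ is abelian and lies in $gl(2,\RR)\oplus so(U)$. So $\omega(x,v)=\chi(x)\zeta(v)$ for $x\in\cq$ and $v\in\cv$. Hence $\cf$ is the orthogonal sum of $\cq\oplus\RR Z$ and $V_0=\cv\cap\ker\zeta$. Taking $H\in\ca$ with $\chi(H)=1$, we find
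\bee
r=(H\wedge Z+r_{V_0})+a,\qquad a\in\Lambda^2(\ct\oplus\cu^\cl\oplus\RR Z).
\eee
The abelian algebra $\ct\oplus\cu^\cl\oplus\RR Z$ annihilates the first term. For $\ct$ and $Z$ this is clear. If $\cu^\cl=\RR A$, then $\nu=p$ and $V_0=E$, and $A$ preserves $\Omega|_E$.

If $V_0=E$, the first term is \eqref{extb} and we have type V. Otherwise we are in case (c) with $\nu\neq p$. Then $E=N_S\oplus P_{S'}$, with $S\subset S'$ because $E$ is $A$-stable, and $V_0=\RR y\oplus E$ with $y$ of weight $p-\nu$. By \eqref{weights} we can take $y=A+N_{w_0}$, where $w_0=0$ unless $p=2\nu$. As $E$ is a hyperplane in the symplectic space $V_0$, its radical $P_{S'\cap S^\perp}$ is a line. It is spanned by a vector $P_v$ with
\bee
\label{resonance}
1=\omega(y,P_v)=\omega_0(y,P_v)+\langle w_0,v\rangle .
\eee
Moreover $\omega(y,N_S)=0$, since $p\neq0$. Adding an element of $N_S$ to $y$, we obtain a vector $A+N_w$ orthogonal to $N_S\oplus P_S$, and $H\wedge Z+r_{V_0}$ takes the form \eqref{resb}. If $p=2\nu$, then $\omega_0$ vanishes on $V_0$, so $w\perp S$ and $\langle w,v\rangle=1$. If $p\neq2\nu$, then $w\in S$, and \eqref{resonance} gives $\omega_0(A,P_v)=1$, which forces $\nu=2p$. These are the two cases \eqref{rescases}, and we have type VII.

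\noindent(II) {\em Suppose that $\ca=\cd$.} As $\diag(1,2)$ has positive eigenvalues on $\cn$, we have $\cu=\cv$, $\cq\subset\cl$ and $\omega_0(\cu,\cf)=0$. Write $E=N_S\oplus P_{S'}$, and let $E_0$ be the radical of $\Omega|_E$. In case (b), let $E_1$ be an $\cl$-stable complement of $E_0$ in $E$, and put $C=\RR Z\oplus E_0$. In case (c) we have $S\subset S'$ and $E_0\subset P_U$, and we put $E_1=\RR^2\otimes S$ and $C=\RR Z\oplus E_0\oplus\RR A$. In both cases $C$ is abelian, $\cu=E_1\oplus C$, and $\cl\ltimes C$ normalises $E_1$.

After conjugating by $\exp E_1$ we have $\xi(E_1)=0$. Then $\cf$ is the orthogonal sum of $E_1$ and the subalgebra $\cq\ltimes C$. We apply Theorem \ref{semi} to the latter, with the line $\RR Z$ first; conjugation by $\exp C$ does not change $\pi_{E_1}$. The result is
\bee
r=(H\wedge Z+\pi_{E_1})+j+a ,
\eee
where $H\in\cd$, $\chi(H)=1$, $j$ is Jordanian or zero, and $(H\wedge Z,j,a)$ is a chain. The carriers of $j$ and $a$ normalise $E_1$ and commute with $Z$, so they annihilate $\pi_{E_1}$. This is a chain of type V.

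All cases have now been treated, and all the blocks were constructed inside $\bar\cf$. Two non-abelian blocks arose only from two different summands in Theorem \ref{semi}, which gives the linear independence. A non-zero Levi factor also arose only there, as the semisimple part of $\ck^\circ$, and is $su(2)$ or $su(2)\oplus su(2)$. This proves Theorem \ref{main}. \hfill$\Box$

\section{Applications}

\subsection{The de Sitter algebras}

We regard the de Sitter algebra $so(n-1,1)\subset so(n,2)$ as the conformal algebra of $U$, with translations $P_U$, rotations $so(U)$ and dilation $D$.

\begin{corollary}
\label{dS}
Up to conjugation by $O(n-1,1)$, the solutions for $so(n-1,1)$ are the sums $r_0+a$, where $a$ is any bivector on an abelian subalgebra annihilating $r_0$, and either $r_0\in\Lambda^2P_U$ or
\[
r_0=D\wedge P_1-\sum_eL_e\wedge P_e .
\]
In the second case $\KK=\RR,\CC$ or $\HH$ is isometrically embedded in $U$, and $L:{\rm Im}\,\KK\rightarrow so(U)$ is a Lie algebra homomorphism acting on $\KK$ by left multiplication.
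\end{corollary}
{\bf Proof}\; If $\cu\neq0$, the carrier preserves a null line, so we may assume $\cu\subset P_U$ and $\cl\subset\RR D\oplus so(U)$. Then \eqref{stdchain} holds with $t\leq1$. If $t=1$, then $H=D$ annihilates $\pi\in\Lambda^2P_U$, so $\pi=0$. The scale of $T_1$ is fixed by a dilation. \hfill$\Box$

In four spacetime dimensions $U=\RR^3$. Let $R_{ij}$ generate the rotations in the $ij$-plane, with $[R_{12},P_1]=P_2$. An abelian subalgebra of $so(4,1)$ is conjugate to a subalgebra of $\spn(R_{12},R_{34})$, $\spn(D,R_{12})$, $\spn(R_{12},P_3)$ or $P_U$. The non-zero choices of $r_0$ are $P_1\wedge P_2$, $D\wedge P_1$ and $D\wedge P_1-R_{12}\wedge P_2$, with annihilators $\RR R_{12}\oplus P_U$, $\spn(R_{23},P_1)$ and $\spn(P_1,P_2)$. Every solution for $so(4,1)$ is therefore conjugate to one of
\bee
\begin{gathered}
\lambda R_{12}\wedge R_{34},\qquad \lambda D\wedge R_{12},\qquad R_{12}\wedge P_3,\qquad P_1\wedge P_2+\lambda R_{12}\wedge P_3,\\
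(D+\lambda R_{23})\wedge P_1,\qquad D\wedge P_1-R_{12}\wedge P_2+\lambda P_1\wedge P_2,\qquad\qquad\lambda\in\RR .
\end{gathered}
\eee

\subsection{The anti-de Sitter algebra in four dimensions}

For $so(3,2)$ we have $U=\RR$ and $\cn=\spn(A,N,P,Z)$. Every two-dimensional subalgebra is a carrier, and the carriers of higher rank can be read off from Sect.~4.

If $\cu$ is not abelian, Sect.~\ref{central} gives only $\cn$. The other subsections give $\RR H\ltimes\ch$, the first resonant block with $S=0$, and $\cd\ltimes\cn$. If $\cu$ is abelian, we use that an abelian subalgebra of $so(3,2)$ has dimension at most three, and at most two if it contains a non-zero semisimple element. So a chain \eqref{stdchain} of rank greater than two contains two real Jordanian blocks, or a complex one, or has $\pi\neq0$. In the last case $\dim\cl=1$, because a two-dimensional $\cl$ contains an element with positive eigenvalues on $\cu$, and hence $\cu=\MM$.

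Thus, up to conjugation, the only carrier of rank greater than four is the Borel subalgebra $\cd\ltimes\cn$, and the carriers of rank four are
\bee
\begin{gathered}
\cn,\qquad \RR H\ltimes\ch\quad(H\in gl(2,\RR),\ \tr H\neq0),\qquad \RR\,\diag(1,2)\ltimes\spn(A+N,P,Z),\\
\cd\ltimes\spn(P,Z),\qquad \cd\ltimes\spn(A,Z),\qquad \mathrm{aff}(\CC)\subset so(3,1),\qquad \RR B\ltimes\MM ,
\end{gathered}
\eee
where $B$ is a rotation of $\MM$, a boost or $\diag(-2,1)$.

\subsection{Unimodular solutions}

A homogeneous Yang-Baxter deformation of the $AdS_5\times S^5$ string solves the supergravity equations when its carrier is unimodular \cite{BW}, and chains of abelian solutions correspond to sequences of TsT transformations \cite{vT}. The bosonic symmetry algebra $so(4,2)\oplus so(6)$ is an algebraic subalgebra of $so(10,2)$, and there is a similar embedding for the sum of $so(n,2)$ with any compact Lie algebra. Theorem \ref{main} and the first part of the next result hold for all of these.

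\begin{corollary}
\label{uni}
(1) A solution for $so(n,2)$ has unimodular carrier if and only if it is conjugate to the sum of a chain of type $(\ab,\ab,\ab,\ab)$ or $(\ab,\fil,\ab)$.

\noindent(2) Up to conjugation, the only unimodular solutions of rank greater than four for $so(4,2)$ are, in terms of the usual Poincar\'e generators,
\[
\lambda_1\,p_0\wedge p_3+\lambda_2\,p_1\wedge p_2+\lambda_3\,J_{03}\wedge J_{12},\qquad\lambda_1\lambda_2\lambda_3\neq0 .
\]
\end{corollary}
{\bf Proof}\; (1) For $r=\sum x_i\wedge y_i$ put $\mu(r)=\sum[x_i,y_i]$. By \eqref{cocycle}, $\tr\,{\rm ad}_z|_\cf=\omega(z,\mu(r))$, so $\cf$ is unimodular if and only if $\mu(r)=0$, as in \cite{BW}. The linear map $\mu$ vanishes on abelian and filiform blocks, and $\mu(j_\KK)=(\dim\KK)T_1$. It takes \eqref{extb}, \eqref{kapb} and \eqref{resb} to positive multiples of $Z$; for \eqref{kapb}, use a basis adapted to $S=S^\ct\oplus\ct S$ and note that the $\ct$-component of $F$ vanishes on $\ct S$. By the linear independence in Theorem \ref{main}, no cancellation occurs.

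(2) By the computation in (1) we are in Sect.~\ref{standard}, \ref{central} or \ref{opposite}, with no Jordanian block.

In Sect.~\ref{standard}, $\cq$ is abelian and both $\cq$ and $\cv$ are symplectic. An abelian subalgebra of $sl(4,\CC)$ has dimension at most four, and at most three if it contains a non-zero semisimple element. So $\cv\neq0$, $\dim\cq\leq2$ and $\dim\cv\geq4$. By \eqref{pos}, the only abelian subalgebra of $\cn$ of this size is $\MM$. The annihilator in $\RR D\oplus so(3,1)$ of a non-degenerate $\pi\in\Lambda^2\MM$ is a Cartan subalgebra of $so(3,1)$. This gives the stated family.

In Sect.~\ref{central}, a non-zero $\cv$ would be Lagrangian in $\RR^2\otimes U$ and central in $\cu$, which would make $\cu$ abelian. So $\cl$ is central. If $\cl=0$, then $\cf=\cn$, which violates $\dim\cf'\leq2$. If $\cl\neq0$, it is a compact torus which must fix a non-zero subspace of $\RR^2\otimes U$, as $\cu$ is not abelian. Then we are in case (b), $\dim\cl=1$, the subspace is a plane, and $\dim\cf\leq4$.

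In Sect.~\ref{opposite}, $\ck\subset so(2)$ fixes a non-zero vector of $U$, so $\ck=0$. All weights of $\cu$ are non-zero, so $\dim\cf/\cf'=1$. But the complement of $\spn(X,Z)\subset\cf'$ is of the kind considered first, and its abelianisation has even dimension. \hfill$\Box$

\section{Summary and Discussion}

Table~\ref{summary} relates the position of the carrier to the type of chain.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|}
\hline
$\cu$ & Further conditions & Chain & Sect.\\
\hline
abelian & & $(\ab,\Jor,\ab)$, $(\Jor,\Jor,\ab)$ & \ref{standard}\\
\hline
 & $\chi=0$ & $(\ab,\ab,\ab,\ab)$, $(\ab,\fil,\ab)$ & \ref{central}\\
not & $\chi\neq0$, $\alpha\notin\RR\chi$ & $(\ab,\ab,\Jor,\ab)$ & \ref{opposite}\\
abelian & $\alpha\in\RR\chi$, and $\nu=0$ or $p=0$ & $(\ab,\kappa,\ab)$ & \ref{vanishing}\\
 & $\alpha\in\RR\chi$, and $\nu,p\neq0$ & $(\ext,\Jor,\ab)$, $(\res,\ab)$ & \ref{generic}\\
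\hline
\end{tabular}
\caption{Carriers in $so(n,2)$ and the associated chains}
\label{summary}
\end{table}

For $d\geq4$ the algebras $so(d,1)$ and $so(d-1,2)$ have simple complexifications, so each of their Lie bialgebra structures is either triangular or in the list of \cite{AJ}. With Theorem \ref{main} and Corollary \ref{dS}, all Poisson-Lie structures on the simply connected de Sitter and anti-de Sitter groups in $d$ spacetime dimensions are therefore accounted for.

The theorem produces every solution, but it does not produce each one only once: the seven types overlap, and we have not decided in general when two chains are conjugate. For large $n$ this is a substantial problem of linear algebra already for abelian solutions. For example, every symmetric map $\Sigma$ of $U$ defines an abelian subalgebra $\{N_u+P_{\Sigma u}\}$, so one meets pairs of a symmetric and an antisymmetric matrix under orthogonal changes of basis.

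Two extensions suggest themselves. One is to the superalgebra $\mathfrak{psu}(2,2|4)$, where odd generators can make a Jordanian solution unimodular \cite{BDr}; it would be interesting to know for which null-plane and resonant blocks this is possible. The other is to the remaining real semisimple Lie algebras of real rank at most two. The results of Sect.~2 are available there, but the positivity in \eqref{pos}, which keeps the nilpotent carriers small, would need a replacement.

\end{document}
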